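# Selecting the number of factors when the persistence of the idiosyncratic errors is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how strong a factor must be for the number of factors in a panel of $N$ series of length $T$ to be recoverable when each idiosyncratic error has its own unknown degree of persistence. The errors may be cross-correlated and may have any memory parameters between $-1/2$ and $3/2$. We expand the panel in Chebyshev functions and replace the least squares fit of the usual panel information criteria by a Whittle fit whose weights are estimated from residuals. The criterion is consistent once the signal-to-noise ratio of the weakest factor, summed over series and frequencies, is of larger order than $N+T$. No procedure can do with less, even if it knows the memory parameters. The standard criteria, in levels or in differences, can require a signal that is $T$ times larger. A second version of the criterion covers spectra that follow no power law.

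## 1 Introduction

Common factors and persistent noise are easily confused. The information criteria of Bai and Ng (2002) and the eigenvalue methods of Onatski (2010) and Ahn and Horenstein (2013) are designed for weakly dependent idiosyncratic errors. Onatski and Wang (2021) show that, in a panel of integrated series without any factor, a few cosine-shaped principal components absorb nearly all the variation, and that the standard criteria report them as factors; see also He and Zhang (2023). Methods that count nonstationary factors in levels, such as those of Bai (2004) and Barigozzi and Trapani (2018), assume $I(0)$ errors. The latter authors point out that their eigenvalue separation cannot be established when the errors are $I(1)$.

The usual remedy is to filter the data first. Bai and Ng (2004) take differences, and Greenaway-McGrevy, Han and Sul (2012) apply a common autoregressive filter. This works for pervasive factors, but it has a price. Ammon, Hartl and Tschernig (2026), who develop principal components theory for factors with heterogeneous memory, show that differencing can hide a nonstationary factor that is detectable in levels. Long memory in factor models is also studied by Cheung (2022), Ergemen (2023), Ke, Phillips and Su (2024) and Wen and Hurvich (2026).

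An analysis in levels may thus invent factors, and an analysis in differences may lose them. Onatski and Wang (2021) advise comparing the two. To our knowledge, it has remained open whether one procedure can avoid both errors, and how weak a factor can be and still be counted. Filtering each series by its own memory parameter is no answer, because it turns one factor into many. Rescaling rows and columns, as Landa and Kluger (2023) do for independent noise, is not enough either. With heterogeneous memory, the noise variance is not the product of a series effect and a frequency effect.

We solve this problem with an idea from Kılınç and Massmann (2024). They select the order of a Chebyshev trend in a single long memory series. Having shown that time-domain criteria overselect, they measure fit by the local Whittle objective of Robinson (1995), with the memory estimated from residuals, and find that the penalty then need not depend on the memory. We carry this idea over to the rank of a panel. Two obstacles are new. The $N$ noise spectra must be estimated in the presence of unknown factors that may dominate them. Moreover, each additional factor brings about $N+T$ parameters, fitted with estimated weights that differ by powers of $T$.

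We obtain four results.

1. No procedure can count factors whose strength, a summed signal-to-noise ratio, is a small multiple of $N+T$.
2. Every procedure based on the Gram matrix of the demeaned panel can miss this boundary by a factor of order $T$.
3. Our criterion attains the boundary, without logarithmic loss, for fractionally integrated errors with arbitrary unknown memory parameters. It does not overselect, however weak the factors are.
4. A variant covers general spectra, including autoregressions with arbitrary roots in $[0,1]$. Its guarantee is weaker only by logarithmic terms.

We assume sub-Gaussian innovations, which is stronger than the moment conditions of Bai and Ng (2002), and a fixed upper bound on the number of factors.

Section 2 sets out the model, the detection boundary and the criterion. Section 3 compares the criterion with principal components in two examples, and Section 4 concludes. All proofs are in the appendix.

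## 2 Model specification, detectability and order selection

### 2.1 The model

We observe
$$y_{it}=\alpha_i+\Lambda_i'F_t+u_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T. \tag{1}$$
The intercepts, loadings and factors are arbitrary non-random quantities. Random factors and loadings that are independent of the errors are covered by conditioning.

Let $P_t(j)=\sqrt2\cos\{\pi j(t-1/2)/T\}$ be the Chebyshev functions. The vectors $T^{-1/2}P(j)$, $j=1,\dots,T-1$, form an orthonormal basis of the sequences with mean zero. Put $Y_{ij}=T^{-1/2}\sum_tP_t(j)y_{it}$. Then (1) becomes
$$Y=\chi+U,$$
where $\chi$ and $U$ are the transforms of the common component and of the errors. The number of factors is $r=\operatorname{rank}\chi$. We assume that $r\le K$ for a known fixed $K\ge1$, and that $N>4K$.

We split the frequencies into the octaves
$$J_b=\{j:\ 2^{-b-1}T\le j<2^{-b}T\},\qquad b=0,\dots,L,\quad L=\lceil\log_2T\rceil-1,$$
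and write $b(j)$ for the octave that contains $j$. Larger values of $b$ correspond to lower frequencies.

**Assumption 2.1.** $U_{ij}=s_{i,b(j)}Z_{ij}$ for non-random $s_{ib}>0$, and the following hold for some $\kappa\ge2$.

(i) $\operatorname{vec}Z=\mathsf A\varepsilon$ for a non-random matrix $\mathsf A$ and a finite or infinite sequence $\varepsilon$ of independent variables with mean zero, variance one and $\mathbb E\exp(\varepsilon_l^2/\kappa^2)\le2$.

(ii) $\kappa^{-1}I\le \mathsf A\mathsf A'\le\kappa I$.

(iii) $\kappa^{-1}2^{-(b'-b)/2}\le s_{ib'}/s_{ib}\le\kappa\,2^{3(b'-b)/2}$ for $b\le b'$.

**Assumption 2.2.** $s_{ib}=\sigma_i2^{bd_i}$ with $\sigma_i>0$ and $d_i\in[-1/2,3/2]$.

Part (ii) of Assumption 2.1 is the bounded eigenvalue condition of Chamberlain and Rothschild (1983), together with a lower bound, imposed after each coefficient has been divided by its own scale. The covariance need not be separable. Assumption 2.2 says that $u_{it}$ has memory $d_i$. The scales $\sigma_i$ are unrestricted. Both assumptions can be verified from the following time-domain condition.

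**Assumption 2.3.** The vector $\xi_t=(u_{i,t+1}-u_{it})_{i\le N}$ is a stationary linear process whose scalar innovations are as in Assumption 2.1(i). Its spectral density matrix $f$, normalised so that $\operatorname{Var}\xi_t=(2\pi)^{-1}\int_{-\pi}^{\pi} f$, satisfies
$$\kappa^{-1}\Omega(\lambda)^2\le f(\lambda)\le\kappa\,\Omega(\lambda)^2,\qquad \Omega(\lambda)=\operatorname{diag}\{\lambda s_i(\lambda)\},\quad 0<\lambda\le\pi .$$
For fixed $-1/2<\Delta_1\le\Delta_2<3/2$, the positive measurable functions $s_i$ satisfy
$$\kappa^{-1}(\lambda/\theta)^{\Delta_1}\le s_i(\theta)/s_i(\lambda)\le\kappa(\lambda/\theta)^{\Delta_2},\qquad 0<\theta\le\lambda\le\pi .$$
The initial values $u_{i1}$ are unrestricted.

**Proposition 2.1.** *Assumption 2.3 implies Assumption 2.1 with $s_{ib}=s_i(\pi2^{-b})$ and a new constant that depends only on $\kappa,\Delta_1,\Delta_2$.*

For example, let $\eta_t$ be a vector linear process with such innovations, whose spectral density matrix has eigenvalues bounded above and away from zero.

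- If $\xi_{it}=\sigma_i\Delta^{1-d_i}\eta_{it}$ with $d_i\in[\Delta_1,\Delta_2]$, we may take $s_i(\lambda)=\sigma_i(\pi/\lambda)^{d_i}$, and Assumption 2.2 holds. Stationary and nonstationary series may be mixed, and $d_i=1/2$ is allowed.
- If $u_{it}=\phi_iu_{i,t-1}+\sigma_i\eta_{it}$ with $\phi_i\in[0,1]$, and $u_{it}$ is stationary when $\phi_i<1$, we may take $s_i(\lambda)=\sigma_i/(\lambda+1-\phi_i)$.

Replacing $s$ by an array that agrees with it up to bounded factors only changes $\kappa$. Hence Assumption 2.2 also covers autoregressive roots that are bounded away from one, or within $O(1/T)$ of it.

### 2.2 The detection boundary

For a matrix $H$, a positive array $s$ and a set $I$ of series, let
$$\|H\|_{s,I}^2=\sum_{i\in I}\sum_{j=1}^{T-1}H_{ij}^2/s_{i,b(j)}^2 .$$
We define the strength of the $k$th factor by
$$\rho_k(q;s)=\min_{|S|\le q}\ \inf_{\operatorname{rank}M<k}\ \|\chi-M\|^2_{s,S^c},\qquad \rho_0=\infty . \tag{2}$$
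This is the signal-to-noise ratio that fewer than $k$ factors must leave unexplained, after the $q$ most informative series have been deleted. Some deletion is unavoidable, because a factor that loads on a single series can be absorbed into that series' error. Row deletion conditions go back to Anderson and Rubin (1956).

The first theorem shows that factors of strength $N+T$ can be hidden in the errors.

**Theorem 2.1.** *Let $N,T\to\infty$ and $q\le N/4$. There is a $c>0$, depending only on $\kappa$, such that the following holds for every estimator $\hat k$, even one that knows $s$.*

*(i) For any functions $s_i$ as in Assumption 2.3, there are Gaussian models $P_0$ and $P_1$ satisfying that assumption, with $r=0$ under $P_0$, and with $r=1$ and $\rho_1(q;s)\ge c(N+T)$ under $P_1$, such that*
$$P_0(\hat k\ne0)+P_1(\hat k\ne1)\ge1-o(1). \tag{3}$$

*(ii) For any array $s$ as in Assumption 2.1 and any non-constant path $F$, (3) holds for two Gaussian models satisfying Assumption 2.1, where $r=0$ under $P_0$, and $P_1$ has the single factor $F$ and $\rho_1(q;s)\ge cN$.*

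Part (i) gives the minimax bound. Part (ii) shows that, when $N$ is at least of order $T$, the bound is not an artefact of one unfavourable factor: it holds for every factor path and every configuration of memory.

### 2.3 Selecting the number of factors

#### Existing selection procedures

The procedures of Bai and Ng (2002), Bai (2004), Onatski (2010), Lam and Yao (2012) and Ahn and Horenstein (2013), applied to the demeaned panel, are functions of the Gram matrix $Y'Y$. This remains true after differencing, or after any other filter that is common to all series. No choice of filter or penalty brings such a procedure close to the boundary.

**Theorem 2.2.** *Let $N=4T$. Let the errors be independent across series, standard Gaussian white noise for $i\le2T$ and standard Gaussian random walks for $i>2T$. Under $P_0$ there is no factor. Under $P_1$ there is one factor $F_t=P_t(1)$, with $\Lambda_i=\vartheta\ne0$ for $i\le 2T$ and $\Lambda_i=0$ otherwise. If $\vartheta\to0$, the total variation distance between the laws of $Y'Y$ under $P_0$ and $P_1$ tends to zero. Hence (3) holds for every estimator based on $Y'Y$.*

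In this example $\rho_1(q;s)=(2T-q)T\vartheta^2$. The boundary $N+T$ therefore corresponds to $\vartheta^2\asymp1/T$, whereas the Gram matrix is uninformative for all $\vartheta^2=o(1)$. The theorem does not cover series-by-series standardisation, to which we return in Section 3.

#### A new selection procedure

The first step estimates the noise spectra from residuals. Choose a bandwidth $m\le T^{1-\delta}$, where $\delta\in(0,1)$ is fixed, and let $h=\lfloor\log_2(T/m)\rfloor$. For $b\le h$, regress series $i$ on its best $K$ companions within octave $b$:
$$v_{ib}=\min\Big\{\frac1{|J_b|}\sum_{j\in J_b}\Big(\sum_{l=1}^N\beta_lY_{lj}\Big)^2:\ \beta_i=1,\ \beta\text{ has at most }K+1\text{ non-zero entries}\Big\}. \tag{4}$$
The companions act as proxies for the factors, so the factors need not be estimated at this stage.

We evaluate the local Whittle objective on the octaves $0$ and $h$, with $v_{ib}$ in place of the periodogram:
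$$R_i(d)=\ln\Big(\frac{v_{i0}+2^{-2hd}v_{ih}}{2}\Big)+hd\ln2 .$$
Its minimiser and the fitted noise scale are
$$\hat d_i=\frac{\log_2(v_{ih}/v_{i0})}{2h},\qquad \hat s_{ib}=v_{i0}^{1/2}\,2^{b\hat d_i},\quad b=0,\dots,L. \tag{5}$$

The second step measures fit by the part of the Whittle likelihood that depends on the common component, leaving out the $2K$ series that fit worst:
$$B(k)=\frac1{NT}\min_{|S|=2K}\ \min_{\operatorname{rank}M\le k}\|Y-M\|^2_{\hat s,S^c}. \tag{6}$$
The criterion and the selected number of factors are
$$IC(k)=B(k)+k\,a\,\frac{N+T}{NT},\qquad \hat k=\operatorname*{argmin}_{0\le k\le K}IC(k). \tag{7}$$
If some $v_{ib}$ is zero, we set $\hat k=0$. The criterion is invariant to the intercept and the units of each series. Its penalty does not involve the $d_i$. One may, for instance, take $a=\ln\min(N,T)$ and $m=T^{1/2}$.

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold, and let $\hat s$ be given by (5). There are constants $c_0,C_0>0$, depending only on $\kappa,K,\delta$, with the following property. If $C_0\ln N\le m\le T^{1-\delta}$ and $a\ge C_0$, then with probability at least $1-C_0e^{-c_0m}$:*

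*(i) $\hat k\le r$;*

*(ii) $\hat k\ge k$ for every $k$ such that $\rho_k(4K;s)\ge C_0\,a\,(N+T)$;*

*(iii) any minimiser $\hat M$ in (6) for $k=r$ satisfies $\|\hat M-\chi\|^2_{s,I}\le C_0(N+T)$ for a set $I$ that omits at most $4K$ series.*

Part (i) rules out spurious factors under no condition on the true ones. Part (ii) says that every factor above the boundary is counted. In the example of Theorem 2.2 with $\vartheta=T^{-1/4}$ and $a=\ln T$, the criterion is consistent although no procedure based on $Y'Y$ is. Combining Theorems 2.1 and 2.3 identifies the boundary.

**Corollary 2.1.** *Let $N,T\to\infty$ with $\ln N=o(T^{1-\delta})$, and let $\rho^*=\rho^*(N,T)>0$. Let $\mathcal M(\kappa)$ be the set of models that satisfy Assumptions 2.1 and 2.2 with constant $\kappa$ and have $r\le K$ and $\rho_r(4K;s)\ge\rho^*$. An estimator with $\sup_{\mathcal M(\kappa)}P(\hat k\ne r)\to0$ for every $\kappa$ exists if and only if*
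$$\rho^*/(N+T)\to\infty .$$

The mechanism behind Theorem 2.3 has three parts. First, the regressions (4) give the noise level up to a constant for all but $r$ series in each octave. Secondly, this accuracy in two distant octaves determines $d_i$ to within $O(1/\ln T)$, so the extrapolation (5) is correct up to a constant at every frequency. The deletion in (6) takes care of the exceptional series. Thirdly, a superfluous factor improves the weighted sum of squares by only $O(N+T)$, however unequal the weights are.

The minimisation (6) is a weighted low-rank approximation. Such problems are NP-hard in general (Gillis and Glineur, 2011), and we do not claim that (6) can be solved in polynomial time. If all $d_i$ are equal, however, one singular value decomposition can replace it; see the end of Appendix A.5.

#### Spectra without a power law

When Assumption 2.2 is in doubt, we estimate each octave separately and extrapolate conservatively below the bandwidth:
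$$\hat s_{ib}^2=v_{ib}\quad(b\le h),\qquad \hat s_{ib}^2=8^{\,b-h}v_{ih}\quad(b>h). \tag{8}$$
Let $s^m_{ib}=s_{ib}$ for $b\le h$, and $s^m_{ib}=2^{3(b-h)/2}s_{ih}$ for $b>h$.

**Theorem 2.4.** *Let Assumption 2.1 hold, and let $\hat s$ be given by (8). Then parts (i) and (ii) of Theorem 2.3 hold, under the same conditions on $m$ and $a$, with $\rho_k(4K;s)$ replaced by $\rho_k\{K(L+3);s^m\}$.*

The penalty and the threshold are unchanged. The arrays $s^m$ and $s$ differ only at the frequencies $j<m$, and Assumption 2.1(iii) gives $s^m\le4\kappa m^2s$. The choice $m=\ln^2(NT)$ thus costs at most a power of $\ln(NT)$, and only for signal in the lowest $m$ frequencies. The number of deleted series is $O(\ln T)$.

## 3 Analytical illustration

Theorem 2.3 contains the familiar eigenvalue conditions as special cases. Suppose that $d_i\le\bar d\le 3/2$ for all $i$. Then $\rho_r(4K;s)$ is at least a constant times the $r$th squared singular value of the matrix with entries $(j/T)^{\bar d}\chi_{ij}/\sigma_i$, after deletion of $4K$ rows. For $\bar d=0$ this is the standardised common component in levels. For $\bar d=1$ it is, up to constants, the same component in differences. Pervasive factors give a value of order $NT$, far above the boundary.

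To see the gain, let $N=T$, let the errors be independent fractional noises with common memory $d\in[0,1]$, and let there be one factor with common loading $\vartheta$. The largest squared singular value of the noise is of order $T^{1+2d}$ in levels and $T$ in differences. The table gives the order of $\vartheta^2$ at which the signal reaches the noise, and the order of $\vartheta^2$ at which $\rho_1$ reaches $N+T$.

| Factor | Levels | Differences | Boundary attained by (7) |
|---|---|---|---|
| Smooth, $F_t=P_t(1)$ | $T^{2d-1}$ | $T$ | $T^{2d-1}$ |
| Oscillating, $F_t=P_t(\lfloor3T/4\rfloor)$ | $T^{2d-1}$ | $T^{-1}$ | $T^{-1}$ |

For $0<d<1$, each of the two transformations loses a power of $T$ for one of the factors. A threshold in levels must, in addition, be calibrated to the unknown $d$.

With heterogeneous memory, both transformations can fail for the same factor. In the example of Theorem 2.2, the squared singular values of signal and noise are of orders $T^2\vartheta^2$ and $T^2$ in standardised levels. In standardised differences they are of orders $\vartheta^2$ and $T$. Standardisation therefore leaves the factor below the noise whenever $\vartheta\to0$.

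## 4 Conclusion

Unknown and heterogeneous persistence does not change the order of the signal-to-noise ratio that is needed to count factors. With fractionally integrated errors the boundary is $N+T$, and a Whittle information criterion attains it without a choice between levels and differences. A variant covers general spectra.

Several questions remain. We have determined the order of the boundary but not its constant, and we have not studied the choice of $a$ in finite samples. It would be useful to have a polynomial-time procedure with the same guarantee under heterogeneous memory, to allow heavy tails, and to remove the logarithmic loss in Theorem 2.4.

## A Appendix

Lemma A.1 shows that the Chebyshev transform decorrelates persistent series up to constants. Lemma A.2 analyses the regressions (4). Lemma A.3 bounds the correlation between the noise and a weighted low-rank matrix, and Lemma A.4 turns that bound into a statement about the fit. The proofs of the main results follow.

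Constants $c,C>0$ may change from line to line and depend only on the fixed constants in the relevant assumptions. We write $x\asymp y$ if $cy\le x\le Cy$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm and $\circ$ is the entrywise product. An array indexed by $(i,b)$ is identified with the matrix whose $(i,j)$ entry is the $(i,b(j))$ entry of the array.

We use two known results. First, let Assumption 2.1 hold and put $z=\operatorname{vec}Z$. Let $\|Q\|\le1$, $\operatorname{rank}Q\le n$, $\|w\|=1$, $0<\eta\le1$ and $t>0$. Then
$$P(|z'Qz-\mathbb Ez'Qz|>\eta n)\le2e^{-c\eta^2n},\qquad P(|w'z|>t)\le2e^{-ct^2}, \tag{A.1}$$
$$P(\|Qz\|>C\sqrt{n+t})\le2e^{-t}. \tag{A.2}$$
These are the Hanson–Wright and sub-Gaussian Hoeffding inequalities; see Rudelson and Vershynin (2013). They extend to infinite $\varepsilon$ by truncation.

Secondly, $n_1$ real polynomials of degree at most $D$ in $n_2\le n_1$ variables take at most $(CDn_1/n_2)^{n_2}$ sign patterns in $\{-1,0,1\}^{n_1}$, where $C$ is absolute (Warren, 1968; Pollack and Roy, 1993).

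### A.1 Preliminary results

Let $\theta_j=\pi j/T$, $\mu_j=2\sin(\theta_j/2)$ and $\varphi_j(t)=(2/T)^{1/2}\sin(\theta_jt)$. The $\varphi_j$, $j=1,\dots,T-1$, form an orthonormal basis of $\mathbb R^{T-1}$. For $x\in\mathbb R^{T-1}$, let $\hat x(\lambda)=\sum_tx_te^{\mathrm it\lambda}$. Summation by parts gives, for any sequence $u$,
$$T^{-1/2}\sum_{t=1}^TP_t(j)u_t=-\mu_j^{-1}\sum_{t=1}^{T-1}\varphi_j(t)(u_{t+1}-u_t). \tag{A.3}$$

The first lemma is a discrete weighted analogue of the comparison between restricted and spectral fractional Laplacians; see Musina and Nazarov (2014). Its second half is a Marcinkiewicz–Zygmund inequality of the kind studied by Mastroianni and Totik (2000).

**Lemma A.1.** *Let $\omega$ be even, measurable and positive off the origin, with*
$$\kappa^{-1}(\lambda/\theta)^{\beta_1}\le\omega(\lambda)/\omega(\theta)\le\kappa(\lambda/\theta)^{\beta_2},\qquad0<\theta\le\lambda\le\pi,$$
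*where $-1/2<\beta_1\le\beta_2<3/2$. Then, uniformly in $T$ and $x\in\mathbb R^{T-1}$,*
$$\int_{-\pi}^\pi\omega^2|\hat x|^2\asymp\sum_j\omega(\theta_j)^2\langle x,\varphi_j\rangle^2 .$$

*Proof.* **Upper bound.** The recursion $2\cos\theta\sin(\theta t)=\sin\{\theta(t+1)\}+\sin\{\theta(t-1)\}$ gives
$$2(\cos\lambda-\cos\theta_j)\,\hat\varphi_j(\lambda)=(2/T)^{1/2}\sin\theta_j\,\{1-(-1)^je^{\mathrm iT\lambda}\}.$$
If $\lambda\in(0,\pi]$ and $\theta_j$ differ by a factor of at least two, it follows that
$$|\hat\varphi_j(\lambda)|^2\le CT^{-1}\theta_j^2/\max(\lambda,\theta_j)^4 .$$

Let $I_g=(\pi2^{-g-1},\pi2^{-g}]$ for $g\ge0$, and let $x^{(b)}$ be the projection of $x$ on the span of $\{\varphi_j:j\in J_b\}$. For $|g-b|\ge2$, use the last display, the Cauchy–Schwarz inequality and $|J_b|\le2^{-b}T$. For $|g-b|\le1$, use Parseval's identity. This yields
$$\|\widehat{x^{(b)}}\|_{L^2(I_g)}\le C\|x^{(b)}\|\times\begin{cases}2^{-3(b-g)/2},&g\le b,\\ 2^{-(g-b)/2},&g>b.\end{cases}$$
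Put $\omega_g=\omega(\pi2^{-g})$. The ratio $\omega_g/\omega_b$ is at most $\kappa2^{\beta_2(b-g)}$ in the first case and at most $\kappa2^{-\beta_1(g-b)}$ in the second. Since $\beta_2<3/2$ and $\beta_1>-1/2$,
$$\omega_g\|\hat x\|_{L^2(I_g)}\le C\sum_b2^{-c|g-b|}\omega_b\|x^{(b)}\| .$$
Squaring, summing over $g$ and applying Young's convolution inequality proves the upper bound.

**Lower bound.** Fix a smooth, compactly supported $\psi$ that equals one on $[0,1]$, and let $\Psi(\lambda)=\sum_{t\in\mathbb Z}\psi(t/T)e^{\mathrm it\lambda}$. Then $\hat x=(2\pi)^{-1}\hat x*\Psi$. Repeated summation by parts gives $|\Psi(\lambda)|\le CT(1+T|\lambda|)^{-6}$, where $|\cdot|$ denotes distance on the circle.

Let $\omega_T(\lambda)=\omega\{\max(|\lambda|,1/T)\}$, so that $\omega_T(\theta)\le C\omega_T(\lambda)(1+T|\theta-\lambda|)^{3/2}$. By the Cauchy–Schwarz inequality,
$$\omega_T(\theta)^2|\hat x(\theta)|^2\le CT\int\frac{\omega_T(\lambda)^2|\hat x(\lambda)|^2}{(1+T|\theta-\lambda|)^{3}}\,d\lambda . \tag{A.4}$$
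We have $\langle x,\varphi_j\rangle^2\le(2/T)|\hat x(\theta_j)|^2$. Summing (A.4) over $\theta=\theta_j$ therefore gives
$$\sum_j\omega(\theta_j)^2\langle x,\varphi_j\rangle^2\le C\int\omega_T^2|\hat x|^2 .$$
By (A.4) again, for a small constant $c_1$ the interval $|\lambda|<c_1/T$ contributes at most half of the last integral. Outside this interval, $\omega_T\le C\omega$. ∎

**Lemma A.2.** *Let Assumption 2.1 hold and let $m\ge C\ln N$ for a large $C$. There are non-random numbers $\bar v_{ib}$ and non-random sets $S_b$ with $|S_b|\le r$, for $b\le h$, such that*
$$\bar v_{ib}\ge s_{ib}^2/\kappa\ \text{ for all }i,\qquad \bar v_{ib}\le\kappa(K+1)s_{ib}^2\ \text{ for }i\notin S_b .$$
*Moreover, with probability at least $1-Ce^{-cm}$,*
$$|v_{ib}/\bar v_{ib}-1|\le\eta_b:=\tfrac12\,2^{-(h-b)/4}\qquad\text{for all }i\text{ and all }b\le h. \tag{A.5}$$

*Proof.* Fix $b$, restrict all rows to $J_b$, and let $n=|J_b|\ge2^{h-b}m/4$. For a vector $\beta$ that is admissible in (4), put $w_l=\beta_ls_{lb}$. Then
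$$\sum_l\beta_lY_l=\zeta+e,\qquad \zeta=\sum_lw_l\chi_l/s_{lb},\quad e=\sum_lw_lZ_l .$$
By Assumption 2.1(ii),
$$n\|w\|^2/\kappa\le\mathbb E\|e\|^2\le\kappa n\|w\|^2 .$$
Define $\bar v_{ib}$ as the infimum of $n^{-1}(\|\zeta\|^2+\mathbb E\|e\|^2)$ over admissible $\beta$. Since $w_i=s_{ib}$, the lower bound on $\bar v_{ib}$ follows.

For the upper bound we use the maximal volume argument of Goreinov and Tyrtyshnikov (2001). Among the vectors $\chi_l/s_{lb}$, choose a basis of their span with maximal volume, and let $S_b$ be its index set. By Cramer's rule, each other vector $\chi_i/s_{ib}$ is a combination of this basis with coefficients in $[-1,1]$. For $i\notin S_b$, this gives an admissible $\beta$ with $\zeta=0$ and $\|w\|^2\le(K+1)s_{ib}^2$.

It remains to prove (A.5). Let $f_1,f_2,\dots$ be an orthonormal basis of the span of the $\chi_l$, which has dimension at most $K$. Put $\eta=\eta_b/\{2\kappa(K+1)\}$. By (A.1), with probability at least $1-2(N^2+NK)e^{-c\eta^2n}$,
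$$|\langle Z_l,Z_{l'}\rangle-\mathbb E\langle Z_l,Z_{l'}\rangle|\le\eta n,\qquad|\langle Z_l,f_g\rangle|\le\eta\sqrt n\qquad\text{for all }l,l',g .$$
On this event, simultaneously for all admissible $\beta$,
$$\big|\|e\|^2-\mathbb E\|e\|^2\big|\le(K+1)\eta n\|w\|^2,\qquad|\langle\zeta,e\rangle|\le(K+1)\eta\sqrt n\,\|w\|\,\|\zeta\| .$$
Hence $\|\zeta+e\|^2$ differs from $\|\zeta\|^2+\mathbb E\|e\|^2$ by at most $\eta_b$ times the latter. Taking infima gives (A.5) for this $b$. Since $\eta^2n\ge c\,2^{(h-b)/2}m$, the failure probabilities sum over $b$ to at most $Ce^{-cm}$. ∎

The next lemma places no restriction on the size of the weights. Sign patterns were used to measure the complexity of low-rank matrices by Srebro, Alon and Jaakkola (2004). Here we apply them only to a core matrix of logarithmic size, which avoids a logarithmic loss.

**Lemma A.3.** *Let Assumption 2.1 hold, let $k$ be fixed, and let $W_{ib}>0$ be non-random. With probability at least $1-e^{-(N+T)}$,*
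$$|\langle Z,W\circ H\rangle|\le C\sqrt{N+T}\,\|W\circ H\|_F\qquad\text{for all }H\text{ of rank at most }k, \tag{A.6}$$
*where $C$ depends only on $\kappa$ and $k$. On the same event, let $\Gamma_{ib}=\sum_\nu x_i^{(\nu)}z_b^{(\nu)}$ be any array, possibly random, with $\sum_\nu\|x^{(\nu)}\|_\infty\|z^{(\nu)}\|_\infty\le\gamma$. Then*
$$|\langle Z,\Gamma\circ W\circ H\rangle|\le C\gamma\sqrt{N+T}\,\|W\circ H\|_F\qquad\text{for all such }H. \tag{A.7}$$

*Proof.* **Reduction.** Write the $i$th row of $H$, as a column vector, in the form $\Phi l_i$, where $\Phi$ is $(T-1)\times k$. Let $\Phi_b$ consist of the rows of $\Phi$ in $J_b$. Choose a $|J_b|\times k$ matrix $V_b$ whose non-zero columns are an orthonormal basis of the column space of $\Phi_b$. Put $p=k(L+1)$, and define:

- $V=\operatorname{diag}(V_0,\dots,V_L)$;
- the $p\times k$ matrix $\Theta_0$ that stacks the blocks $V_b'\Phi_b$;
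- $D_i=\operatorname{diag}(W_{i0}I_k,\dots,W_{iL}I_k)$.

The $i$th row of $W\circ H$ is $Vg_i$, where $g_i=D_i\Theta_0l_i$, and $\|Vg_i\|=\|g_i\|$. Let $\Theta$ be a $p\times k$ matrix of rank $k$ whose column space contains that of $\Theta_0$. Then $g_i$ lies in the range of the orthogonal projection
$$\Pi_i(\Theta)=D_i\Theta(\Theta'D_i^2\Theta)^{-1}\Theta'D_i .$$
By the Cauchy–Schwarz inequality,
$$|\langle Z,W\circ H\rangle|\le\Xi(\Theta,V)\,\|W\circ H\|_F,\qquad\Xi(\Theta,V)^2=\sum_i\|\Pi_i(\Theta)V'Z_i\|^2 .$$
It suffices to bound $\Xi$ over all $\Theta$ of rank $k$ and all block diagonal $V$ with $\|V\|\le1$.

**Discretising $\Theta$.** Each entry of $\Pi_i(\Theta)$ lies in $[-1,1]$. It is a ratio of polynomials of degree at most $2k$ in the $pk$ entries of $\Theta$, with positive denominator. Compare each of these $Np^2$ entries with every point of the grid of mesh $1/(p\lceil\sqrt T\rceil)$ on $[-1,1]$. The outcomes are determined by the signs of at most $CNp^3\sqrt T$ polynomials of degree at most $2k$. The logarithm of the number of sign patterns is therefore at most
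$$C\ln T\,\ln(NT)\le C(N+T).$$
Choose one representative for each pattern that is attained by a matrix of rank $k$. If $\Theta^*$ represents $\Theta$, then $\|\Pi_i(\Theta)-\Pi_i(\Theta^*)\|\le T^{-1/2}$ for all $i$. Hence
$$\Xi(\Theta,V)\le\Xi(\Theta^*,V)+T^{-1/2}\|Z\|_F .$$
By (A.2), the last term is at most $C\sqrt N$ with probability at least $1-\frac12e^{-(N+T)}$.

**Discretising $V$.** For fixed $\Theta^*$, the map $V\mapsto\Xi(\Theta^*,V)$ is a seminorm on a space of dimension $k(T-1)$. Its supremum over the unit ball of the operator norm is at most twice its maximum over a $1/2$-net of that ball. The net can be chosen to have at most $5^{kT}$ points.

**Union bound.** For fixed $(\Theta^*,V)$, the quantity $\Xi$ is the norm of the image of $Z$ under a linear map of norm at most one and rank at most $kN$. There are at most $e^{C(N+T)}$ pairs. Applying (A.2) with $t$ a large multiple of $N+T$ proves (A.6).

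Finally, multiplying the rows of $H$ by $x^{(\nu)}$ and its columns by $z^{(\nu)}$ does not increase its rank. It multiplies $\|W\circ H\|_F$ by at most $\|x^{(\nu)}\|_\infty\|z^{(\nu)}\|_\infty$. Summing (A.6) over $\nu$ gives (A.7). ∎

**Lemma A.4.** *Let $G$ be a set of series with $|G^c|\le2K$. Suppose that*
$$\Big|\sum_{i\in G}\sum_jU_{ij}H_{ij}/\hat s_{i,b(j)}^2\Big|\le C_1\sqrt{N+T}\,\|H\|_{\hat s,G}\qquad\text{for all }H\text{ of rank at most }2K. \tag{A.8}$$
*Put $C_2=(2K+2)C_1^2$. Then, whenever $|S|=2K$ and $\operatorname{rank}M\le K$,*
$$\|Y-M\|^2_{\hat s,S^c}\ge NT\,B(r)-C_2(N+T)+\tfrac12\|M-\chi\|^2_{\hat s,G\setminus S}. \tag{A.9}$$

*Proof.* Taking $M=\chi$ and a set $S\supseteq G^c$ in (6) shows that $NT\,B(r)\le\|U\|^2_{\hat s,G}$. Applying (A.8) to the matrix that retains only row $i$ of $U$ shows that $\|U\|^2_{\hat s,\{i\}}\le C_1^2(N+T)$ for each $i\in G$.

Let $D=\|M-\chi\|_{\hat s,G\setminus S}$. Drop the rows outside $G$, expand the square, and apply (A.8) to $M-\chi$ with the rows in $S$ set to zero. This gives
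$$\|Y-M\|^2_{\hat s,S^c}\ge\|U\|^2_{\hat s,G}-2KC_1^2(N+T)-2C_1\sqrt{N+T}\,D+D^2 .$$
The claim follows from $2C_1\sqrt{N+T}\,D\le2C_1^2(N+T)+D^2/2$. ∎

### A.2 Proof of Proposition 2.1

Part (iii) of Assumption 2.1 is immediate. Part (i) follows from (A.3), because $Z$ is a linear function of $\xi_1,\dots,\xi_{T-1}$.

For part (ii), take real coefficients $w_{ij}$ and put $x_i=-\sum_jw_{ij}\varphi_j/(\mu_js_{i,b(j)})$. By (A.3),
$$\sum_{i,j}w_{ij}Z_{ij}=\sum_{i,t}x_{it}\xi_{it}.$$
The function $\omega_i(\lambda)=|\lambda|s_i(|\lambda|)$ satisfies the condition of Lemma A.1 with $\beta_1=1-\Delta_2$ and $\beta_2=1-\Delta_1$. The bounds on $f$ and that lemma give
$$\operatorname{Var}\Big(\sum_{i,j}w_{ij}Z_{ij}\Big)\asymp\sum_i\int\omega_i^2|\hat x_i|^2\asymp\sum_{i,j}\frac{\theta_j^2s_i(\theta_j)^2}{\mu_j^2s_{i,b(j)}^2}\,w_{ij}^2\asymp\sum_{i,j}w_{ij}^2 .\qquad∎$$

### A.3 Proof of Theorem 2.1

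In each case we draw a one-factor model at random, such that the resulting mixture equals the law $P_0$ of a model without factors. The two error probabilities, averaged over the draw, then sum to at least one. If the strength condition holds with probability tending to one, some draw satisfies both that condition and (3).

**Part (i).** Put $\sigma_i=s_i(\pi)=s_{i0}$ and $\omega_i(\lambda)=|\lambda|s_i(|\lambda|)$. Assumption 2.3 gives
$$\omega_i(\lambda)^2\ge2\gamma\sigma_i^2|1-e^{\mathrm i\lambda}|^4,\qquad\gamma=1/(2\pi^2\kappa^2).$$
In the one-factor models, the differenced errors are Gaussian with spectral density $\Omega^2$. In all models we choose the intercepts and initial values so that $y_{i1}=0$. It then suffices to match the laws of the differences.

Let $\tilde F_j$ be the Chebyshev coefficients of $F$. By (A.3), $\sum_j\mu_j^2\tilde F_j^2=\|\Delta F\|^2$. Since $\mu_j^2\le4$ for all $j$ and $\mu_j^2\le2$ outside $J_0$,
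$$\sum_{j\in J_0}\tilde F_j^2\ge\tfrac12\|\Delta F\|^2-\|F\|^2 . \tag{A.10}$$

*Case $T\ge N$.* Take $\Lambda_i=\sigma_i(\gamma/N)^{1/2}$ and $F_t=g_t-g_{t-1}$, with independent standard normal $g_t$. Under the mixture, the differences are Gaussian with spectral density $\Omega^2+\Lambda\Lambda'|1-e^{\mathrm i\lambda}|^4$. Since $\Lambda'\Omega^{-2}\Lambda\,|1-e^{\mathrm i\lambda}|^4\le1/2$, this matrix lies between $\Omega^2$ and $2\Omega^2$. It therefore defines an admissible $P_0$.

By the law of large numbers, the right side of (A.10) is $T\{1+o_p(1)\}$. Hence $\rho_1(q;s)\ge\gamma T/2$ with probability tending to one.

*Case $N>T$.* Take $F_t=(-1)^t$ and $\Lambda_i=\sigma_i(\gamma/T)^{1/2}g_i$, with independent standard normal $g_i$. Under the mixture the series are independent and Gaussian. The factor adds $4\gamma\sigma_i^2(-1)^n/T$ to the autocovariance of the $i$th differenced series at lag $n$. Define the real even function
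$$p_i(\lambda)=\frac{\gamma\sigma_i^2}{4T}\,|1-e^{\mathrm i\lambda}|^4\sum_{|l|\le T+2}e^{\mathrm il(\lambda-\pi)} .$$
The Dirichlet kernel reproduces trigonometric polynomials of degree at most $T+2$. Thus
$$\frac1{2\pi}\int p_i(\lambda)e^{\mathrm in\lambda}\,d\lambda=\frac{4\gamma\sigma_i^2(-1)^n}{T},\qquad|n|\le T.$$
Also $|p_i|\le\omega_i^2/2$ for $T\ge3$. Independent Gaussian series whose differences have spectral densities $\omega_i^2+p_i$ therefore form an admissible $P_0$ that equals the mixture.

The right side of (A.10) equals $T-2$. With probability tending to one, at least $0.6N$ of the $g_i$ satisfy $|g_i|\ge1/2$, so that
$$\min_{|S|\le N/4}\sum_{i\notin S}g_i^2\ge N/12 . \tag{A.11}$$
Hence $\rho_1(q;s)\ge cN$ with probability tending to one.

**Part (ii).** Let the $Z_{ij}$ be independent standard normal, and set the time average of every series to zero. Let $x_i$ be the vector with entries $\tilde F_j/s_{i,b(j)}$, and take $\Lambda_i=g_i/\|x_i\|$, with $g_i$ as above. Under the mixture, the standardised rows $Z_i+g_ix_i/\|x_i\|$ are independent and Gaussian, with covariance between $I$ and $2I$. This is an admissible $P_0$. The strength is the minimum of $\sum_{i\notin S}g_i^2$ over $|S|\le q$, and (A.11) applies. ∎

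### A.4 Proof of Theorem 2.2

Let $x=(x_1',x_2')'$ be the first column of $Y$, and let $R=(R_1',R_2')'$ consist of the other $T-2$ columns. Both are partitioned by the two groups of series. The matrix $Y'Y$ is a function of $(R,R'x,\|x\|^2)$.

By (A.3), the entries of $Y$ are independent and Gaussian. Their variances are one in the first group and $\mu_j^{-2}\ge1/4$ in the second. Only the mean of $x_1$ depends on $\vartheta$. Put $\tau=1/\mu_1\ge T/\pi$, so that $x_2\sim\mathcal N(0,\tau^2I)$. Under either hypothesis,
$$\|x_1\|^2=O_p(T+T^2\vartheta^2)=o_p(\tau^2).$$

The singular values of an $n_1\times n_2$ standard Gaussian matrix with $n_1\ge n_2$ lie within $\sqrt{n_2}+t$ of $\sqrt{n_1}$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). Hence, with probability tending to one, $\|R_1\|\le C\sqrt T$ and the least singular value of $R_2$ is at least $c\sqrt T$. The vector
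$$w=R_2(R_2'R_2)^{-1}R_1'x_1$$
therefore satisfies $\|w\|=o_p(\tau)$.

Condition on $(R,x_1)$, and write $x_2=x^\parallel+x^\perp$, where $x^\parallel$ is the projection on the column space of $R_2$. Then
$$R'x=R_2'(x^\parallel+w),\qquad\|x\|^2=\|x^\parallel+w\|^2+\|x^\perp\|^2+\zeta,$$
where $\zeta=\|x_1\|^2-\|w\|^2-2\langle x^\parallel,w\rangle=o_p(\tau^2)$.

Given also $x^\parallel$, the variable $\|x^\perp\|^2/\tau^2$ is chi-squared with $T+2$ degrees of freedom. Its density is unimodal and bounded by an absolute constant. Deleting $\zeta$ therefore changes the joint law by at most $\mathbb E\min(1,C|\zeta|/\tau^2)=o(1)$ in total variation. Next, $w$ lies in the column space of $R_2$, so replacing $x^\parallel+w$ by $x^\parallel$ changes the law by at most $\mathbb E\min(1,\|w\|/\tau)=o(1)$.

Under both hypotheses, the law of $(R,R'x,\|x\|^2)$ is thus within $o(1)$ of the law of $(R,R_2'x_2,\|x_2\|^2)$. The latter does not depend on $\vartheta$. ∎

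### A.5 Proof of Theorem 2.3 and Corollary 2.1

For $C_0$ large, the conditions on $m$ imply that $T$ is large and that $L/h\le2/\delta$. Let $G=(S_0\cup S_h)^c$, with the sets of Lemma A.2, so that $|G^c|\le2K$. Define the non-random array $\bar s$ by (5) with $\bar v$ in place of $v$. We work on the event on which (A.5) holds and Lemma A.3 holds for $W=s/\bar s^{\,2}$ and $k=2K$. Its probability is at least $1-Ce^{-cm}$.

**The weights.** Both $\ln\bar s_{ib}$ and $\ln s_{ib}$ are affine in $b$. Hence
$$\ln\frac{\bar s_{ib}}{s_{ib}}=\Big(1-\frac bh\Big)\ln\frac{\bar v_{i0}^{1/2}}{s_{i0}}+\frac bh\ln\frac{\bar v_{ih}^{1/2}}{s_{ih}} .$$
By Lemma A.2, $\bar s_{ib}\asymp s_{ib}$ for all $i\in G$ and all $b$.

Put $x_i=\ln(\bar v_{i0}/v_{i0})$ and $x_i'=\ln(\bar v_{ih}/v_{ih})-x_i$. By (A.5), $|x_i|\le\ln2$ and $|x_i'|\le2\ln2$. Moreover,
$$\Gamma_{ib}:=\frac{\bar s_{ib}^{\,2}}{\hat s_{ib}^2}=e^{x_i+x_i'b/h}=\sum_{\nu\ge0}\frac{e^{x_i}(x_i')^\nu}{\nu!}\Big(\frac bh\Big)^\nu .$$
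Thus $\hat s\asymp\bar s$, and $\Gamma$ satisfies the condition of Lemma A.3 with $\gamma=2\cdot4^{2/\delta}$. In particular, $\hat s\asymp s$ on $G$.

**The cross term.** We may assume that $H$ vanishes outside $G$, since setting rows to zero does not increase the rank. The sum in (A.8) then equals $\langle Z,\Gamma\circ W\circ H\rangle$, and $\|W\circ H\|_F\le C\|H\|_{\hat s,G}$. By (A.7), condition (A.8) holds, and so does (A.9).

**Part (i).** For $r<k\le K$, (A.9) gives
$$NT\{IC(k)-IC(r)\}\ge(a-C_2)(N+T)>0,$$
provided that $C_0>C_2$.

**Part (ii).** The hypothesis implies $k\le r$, since $\rho_k=0$ for $k>r$. Let $k'<k$. For $\operatorname{rank}M\le k'$ and $|S|=2K$, the set $G\setminus S$ omits at most $4K$ series. Hence
$$\|M-\chi\|^2_{\hat s,G\setminus S}\ge c\,\rho_k(4K;s).$$
By (A.9),
$$NT\{IC(k')-IC(r)\}\ge\tfrac c2\,\rho_k(4K;s)-(C_2+Ka)(N+T).$$
This is positive when $C_0$ is large, so $\hat k\ne k'$.

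**Part (iii).** At a minimiser $(\hat S,\hat M)$ for $k=r$, the left side of (A.9) equals $NT\,B(r)$. Therefore $\|\hat M-\chi\|^2_{\hat s,G\setminus\hat S}\le2C_2(N+T)$. Take $I=G\setminus\hat S$ and use $\hat s\asymp s$ on $G$. ∎

**Proof of Corollary 2.1.** If $\rho^*/(N+T)\to\infty$, apply Theorem 2.3 with $m=T^{1-\delta}$ and $a=\{\rho^*/(N+T)\}^{1/2}$.

Otherwise, $\rho^*/(N+T)$ is bounded along a subsequence. Apply Theorem 2.1(i) with $s_i\equiv1$, together with Proposition 2.1. Dividing $s$ by a constant $C\ge1$ multiplies the strength by $C^2$ and preserves Assumptions 2.1 and 2.2 with $\kappa$ replaced by $C^2\kappa$. For a sufficiently large fixed $\kappa$, both models in (3) therefore belong to $\mathcal M(\kappa)$ along the subsequence. ∎

**Common memory.** Suppose that $d_i=d$ for all $i$. Replace each $\hat d_i$ in (5) by a median $\hat d$ of the $\hat d_i$. Let $\tilde k$ be the number of singular values of the matrix $(Y_{ij}/\hat s_{i,b(j)})$ that exceed $\{a(N+T)\}^{1/2}$.

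On the event (A.5), $|\hat d_i-d|\le C/h$ for $i\in G$. Since $G$ contains more than half of the series, $|\hat d-d|\le C/h$ too. The array $s/\hat s$ is then the product of a bounded row factor and a bounded column factor, and it is bounded below outside $S_0$.

By Lemma A.3 with $W=1$, the weighted noise has operator norm at most $C\sqrt{N+T}$. The weighted signal has rank $r$, and its $r$th squared singular value is at least $c\rho_r(4K;s)$. By Weyl's inequality, $\tilde k=r$ with the probability stated in Theorem 2.3 whenever $a\ge C_0$ and $\rho_r(4K;s)\ge C_0a(N+T)$.

### A.6 Proof of Theorem 2.4

Define $\bar s$ by (8) with $\bar v$ in place of $v$, and let $G$ be the set of all series. We work on the event on which (A.5) holds and Lemma A.3 holds for $W=s/\bar s^{\,2}$ and $k=2K$.

The lower bound in Lemma A.2 and Assumption 2.1(iii) give $s_{ib}\le C\bar s_{ib}$ for all $i$ and $b$. By (A.5), $\hat s\asymp\bar s$. Furthermore,
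$$\Gamma_{ib}:=\frac{\bar s_{ib}^{\,2}}{\hat s_{ib}^2}=1+\sum_{g=0}^h\Big(\frac{\bar v_{ig}}{v_{ig}}-1\Big)1\{\min(b,h)=g\},\qquad\Big|\frac{\bar v_{ig}}{v_{ig}}-1\Big|\le2\eta_g .$$
The $\eta_g$ form a geometric sequence, so $\Gamma$ satisfies the condition of Lemma A.3 with $\gamma=1+2\sum_g\eta_g\le8$. As in Appendix A.5, condition (A.8) holds, and so does (A.9). Part (i) follows as before.

For part (ii), the upper bound in Lemma A.2 gives $\hat s_{ib}\le Cs^m_{ib}$ for all $b$ and all $i\notin S_0\cup\dots\cup S_h$. If $|S|=2K$, the union of $S$ and these sets has at most $2K+K(h+1)\le K(L+3)$ elements. For $\operatorname{rank}M<k$ we therefore have
$$\|M-\chi\|^2_{\hat s,S^c}\ge c\,\rho_k\{K(L+3);s^m\}.$$
Inserting this bound in (A.9) and comparing $IC(k')$ with $IC(r)$ for $k'<k$, as in Appendix A.5, completes the proof. ∎
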